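# A maximum-principle proof of the uniform asymptotics of Green's function in a body with small inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya, Movchan and Nieves approximated Green's function of the antiplane transmission problem in a planar body with inclusions of size $\varepsilon$, with an error $O(\varepsilon^2)$ that is uniform in both variables. We give a short elementary proof. When both points are far from the inclusions, each term of the remainder is $O(\varepsilon^2)$ by itself. The maximum principle, applied once in each variable, carries this bound to all pairs of points. The proof also shows that the error constant does not depend on the shapes or the shear moduli of the inclusions.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary. Let $O_1,\dots,O_M\in\Omega$ be at distance at least $1$ from each other and from $\partial\Omega$. Let $\omega^{(1)},\dots,\omega^{(M)}$ be smoothly bounded open subsets of the unit disc. The inclusions and the scaled variables are
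$$\omega^{(j)}_\varepsilon=O_j+\varepsilon\omega^{(j)},\qquad \xi_j=\frac{x-O_j}{\varepsilon},\qquad \eta_j=\frac{y-O_j}{\varepsilon}.$$
The set $\Omega^*=\Omega\setminus\bigcup_j\partial\omega^{(j)}_\varepsilon$ is the union of the matrix and the inclusions.

Fix positive shear moduli $\mu_O,\mu_{I_1},\dots,\mu_{I_M}$. Let $\mu$ equal $\mu_{I_j}$ in $\omega^{(j)}_\varepsilon$ for each $j$, and $\mu_O$ elsewhere. Let $\mu^{(j)}$ equal $\mu_{I_j}$ in $\omega^{(j)}$, and $\mu_O$ elsewhere.

An equation for $\operatorname{div}(\mu\nabla u)$ includes the transmission conditions: $u$ and $\mu\,\partial_nu$ are continuous across the interfaces. Poles lie off the interfaces. Away from their poles, solutions are $C^1$ up to the boundary of each phase.

The theorem concerns the following classical functions, defined as in [1].

- Green's function $N_\varepsilon(\cdot,y)$ solves
$$-\operatorname{div}(\mu\nabla N_\varepsilon)=\delta_y\ \text{ in }\Omega,\qquad \mu_O\,\partial_nN_\varepsilon=-\frac1{|\partial\Omega|}\ \text{ on }\partial\Omega,\qquad \int_{\partial\Omega}N_\varepsilon\,dS=0 .$$

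- The Neumann function $N(\cdot,y)$ solves the same problem with $\mu\equiv\mu_O$. Its regular part is $R=\Gamma-N$, where $\Gamma(x,y)=-(2\pi\mu_O)^{-1}\log|x-y|$.

- The whole-plane Green's function $\mathcal N^{(j)}(\cdot,\eta)$ solves $-\operatorname{div}(\mu^{(j)}\nabla\mathcal N^{(j)})=\delta_\eta$ in $\mathbb R^2$, with
$$\mathcal N^{(j)}(\xi,\eta)=-(2\pi\mu_O)^{-1}\log|\xi|+O(|\xi|^{-1})\quad\text{as }|\xi|\to\infty .$$

- The dipole field $\mathcal D^{(j)}:\mathbb R^2\to\mathbb R^2$ is $O(|\xi|^{-1})$ at infinity, and each component $u$ of $\xi-\mathcal D^{(j)}(\xi)$ solves $\operatorname{div}(\mu^{(j)}\nabla u)=0$ in $\mathbb R^2$.

**Theorem.** *There are $\varepsilon_0>0$ and $C>0$, depending only on $\Omega$, such that for $0<\varepsilon\le\varepsilon_0$ and all distinct $x,y\in\Omega^*$,*
$$\begin{aligned}
N_\varepsilon(x,y)={}&N(x,y)+\sum_{j=1}^M\mathcal N^{(j)}(\xi_j,\eta_j)+\frac{M}{2\pi\mu_O}\log\frac{|x-y|}{\varepsilon}\\
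&+\varepsilon\sum_{j=1}^M\Big\{\mathcal D^{(j)}(\xi_j)\cdot\nabla_xR(O_j,y)+\mathcal D^{(j)}(\eta_j)\cdot\nabla_yR(x,O_j)\Big\}+r(x,y),
\end{aligned}$$
*where $|r(x,y)|\le C\varepsilon^2/\mu_O$.*

### 1.2. Previous results

This formula, with a uniform $O(\varepsilon^2)$ remainder for fixed shapes and moduli, is Theorem 1 of Maz'ya, Movchan and Nieves [1]. It belongs to the theory of uniform asymptotics of Green's kernels begun by Maz'ya and Movchan [2]; see also the monograph [3]. The proof in [1, §§4–7] is the only one I know of. It has four parts:

1. a weighted estimate for whole-plane transmission problems, obtained from an integral representation;
2. an estimate in the perturbed domain, obtained by inverting a system of boundary operators;
3. far-field expansions of the regular part of $\mathcal N^{(j)}$, whose coefficients are identified with the dipole fields;
4. a computation of the residuals of $r$ on $\partial\Omega$ and on each interface, done separately for a pole in the matrix and a pole in an inclusion.

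A related literature concerns potentials produced by fixed data, rather than by a pole that may enter an inclusion. The leading term was found by Friedman and Vogelius [4] and by Cedio-Fengya, Moskow and Vogelius [5], and higher terms by Ammari and Kang [6]. Nguyen and Vogelius [7] proved that the leading-order formulas hold uniformly in the conductivities of the inclusions.

### 1.3. What is new

The new step is a reduction to pairs of points far from the inclusions. Let $F$ be the set of points of $\Omega$ at distance at least $1/2$ from every $O_j$. We show that for every $y\in\Omega^*$,
$$\sup_{\Omega}|r(\cdot,y)|\le C\varepsilon^2+C\sup_{F}|r(\cdot,y)|\qquad(\mu_O=1).$$
Since $r$ is symmetric, two applications reduce the theorem to $F\times F$. On that set, $N_\varepsilon-N$ and the correction terms are separately $O(\varepsilon^2)$, so no cancellation between them has to be found.

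This removes part 3 above. Part 4 becomes a single decomposition, valid for every position of the pole, and the residuals on $\partial\Omega$ are never computed. Parts 1 and 2 are replaced by two short lemmas that use no integral equations. These lemmas see an inclusion only through the maximum principle and the conservation of flux. For this reason the constant depends on $\Omega$ alone, which strengthens the statement in [1].

Several ingredients have precedents. The splitting in Lemma 2 is a Laurent-series form of the decomposition of Kang and Seo [8], used in [6]. The absorption arguments are in the spirit of Schwarz's alternating method. Estimating a Green's function one variable at a time is familiar from homogenization [9]. No result from the references is used in the proof.

## 2. Conventions and standard facts

Dividing all moduli by $\mu_O$ multiplies the Green's functions by $\mu_O$ and leaves the dipole fields unchanged. So we assume $\mu_O=1$.

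Write $B_j(t)$ for the open disc with centre $O_j$ and radius $t$, so that
$$F=\Omega\setminus\bigcup_jB_j(1/2).$$
The discs $B_j(1/2)$ are disjoint and lie in $\Omega$, hence $M\le4|\Omega|/\pi$. The letter $C$ denotes constants depending only on $\Omega$. We take $\varepsilon$ small in terms of $\Omega$; in particular $\varepsilon\le1/(32M)$. We identify $\mathbb R^2$ with $\mathbb C$, and call $u$ *$\mu$-harmonic* if $\operatorname{div}(\mu\nabla u)=0$.

We use interior derivative estimates for harmonic functions and the following four textbook facts. Their proofs are included for completeness.

**(A) Harnack's bound.** *If $v$ is harmonic in the unit disc, $v(0)=0$ and $|v|\le m$, then $|v(z)|\le 2m|z|/(1+|z|)$.*

Indeed, Harnack's inequality gives $m\pm v(z)\ge m(1-|z|)/(1+|z|)$.

**(B) Maximum principle and flux.** *Let $B=B_j(t)$ with $\varepsilon<t\le1/2$, and let $u$ be $\mu$-harmonic near $\overline B$. Then $u\le\max_{\partial B}u$ in $B$, and $\int_{\partial B}\partial_nu\,dS=0$.*

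Test the equation with $\varphi=(u-\max_{\partial B}u)_+$, extended by zero outside $B$. This gives $\int\mu|\nabla\varphi|^2=0$, so $\varphi=0$. The flux identity is the divergence theorem.

**(C) Symmetry.** *The functions $N_\varepsilon$, $N$, $R$ and $\mathcal N^{(j)}$ are symmetric in their two arguments.*

Apply Green's second identity to two copies of the Green's function with different poles. The interface terms cancel by the transmission conditions. For $N_\varepsilon$ and $N$, the integral over $\partial\Omega$ vanishes because the normal derivatives are constant and the means are zero. For $\mathcal N^{(j)}$, on a large circle $|\xi|=\rho$ both copies equal $-(2\pi)^{-1}\log\rho+O(\rho^{-1})$ and have normal derivative $-(2\pi\rho)^{-1}+O(\rho^{-2})$. So the integral over that circle is $O(\rho^{-1}\log\rho)$, which tends to $0$.

**(D) The unperturbed Neumann problem.** *If $g\in C^1(\overline\Omega)$ is harmonic in $\Omega$, then*
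$$\sup_\Omega|g|\le C\sup_{\partial\Omega}|\partial_ng|+C\Big|\int_{\partial\Omega}g\,dS\Big| .$$

Fix a unit disc in $\Omega$, with centre $z_0$, and let $B$ be the concentric disc of radius $1/3$. Put $v=g-g(z_0)$ and $m=\sup_\Omega|v|$. By (A), $|v|\le m/2$ on $\overline B$. For $K>\sup_{\partial\Omega}|\partial_ng|$, the functions $\pm v+K|\partial\Omega|\,N(\cdot,z_0)$ are harmonic in $\Omega\setminus\overline B$ and have negative outward derivative on $\partial\Omega$. Their maxima over $\overline\Omega\setminus B$ are therefore attained on $\partial B$. Hence $m\le m/2+CK$. This bounds the oscillation of $g$ by $CK$, and (D) follows.

## 3. Two lemmas

**Definition.** A function $w$ has *defect at most $\delta$ at $O_j$* if, in a neighbourhood of $\overline{B_j(3\varepsilon)}$,
$$w=u+H,\qquad u\ \text{is $\mu$-harmonic},\qquad H\ \text{is harmonic},\qquad \operatorname*{osc}_{B_j(3\varepsilon)}H\le\delta .$$
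Here $\operatorname{osc}=\sup-\inf$. To bound defects we will use the interior gradient estimate in the form
$$\operatorname*{osc}_{B_j(3\varepsilon)}H\le C\varepsilon\sup_{B_j(1/4)}|H|\qquad\text{for $H$ harmonic in }B_j(1/4).\tag{1}$$

**Lemma 1.** *Let $p\in C(\mathbb R^2)$ be harmonic outside $\overline{B_j(\varepsilon)}$ and tend to $0$ at infinity. Put $m=\sup|p|$. Then*
$$|p(x)|\le\frac{2\varepsilon m}{\varepsilon+|x-O_j|}\qquad\text{for all }x\in\mathbb R^2.\tag{2}$$
*If $p$ has defect at most $\delta$ at $O_j$, then $m\le2\delta$.*

*Proof.* For $|x-O_j|\le\varepsilon$, (2) is trivial. Otherwise it is (A) applied to $v(z)=p(O_j+\varepsilon/z)$, whose singularity at $0$ is removable.

By (2), $|p|\le m/2$ outside $B=B_j(3\varepsilon)$. Write $p=u+H$ as in the definition. For $x\in B$, (B) gives
$$p(x)\le H(x)+\max_{\partial B}(p-H)\le m/2+\delta .$$
The same holds for $-p$. Hence $m\le m/2+\delta$. ∎

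**Lemma 2.** *Let $w\in C(\overline\Omega)$ be harmonic in $\Omega\setminus\bigcup_j\overline{B_j(\varepsilon)}$ and have defect at most $\delta$ at every $O_j$.*

*(a) We have $\sup_\Omega|w|\le C\delta+C\sup_F|w|$.*

*(b) If also $w$ is $C^1$ up to $\partial\Omega$, with $\partial_nw=0$ there and $\int_{\partial\Omega}w\,dS=0$, then $\sup_F|w|\le C\varepsilon\delta$.*

*Proof.* By (B), $w$ has zero flux through $\partial B_j(2\varepsilon)$. So in the annulus $\varepsilon<|x-O_j|<3\varepsilon$ it is the real part of a Laurent series. Let $p_j$ be the real part of the sum of the negative powers. Then $p_j$ is harmonic outside $\overline{B_j(\varepsilon)}$ and tends to $0$ at infinity.

The function $w-\sum_jp_j$ extends from $\Omega\setminus\bigcup_j\overline{B_j(\varepsilon)}$ to a harmonic function $g$ in $\Omega$. Define $p_j$ in $\overline{B_j(\varepsilon)}$ by requiring that
$$w=g+p_1+\dots+p_M\qquad\text{in all of }\Omega .$$
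Then each $p_j$ is continuous on $\mathbb R^2$.

Put $\gamma=\sup_\Omega|g|$ and $m=\max_j\sup|p_j|$. By (2), $|p_i|\le4\varepsilon m$ outside $B_i(1/2)$. Therefore $p_j=w-g-\sum_{i\ne j}p_i$ has defect at most $\delta+2\gamma+8M\varepsilon m$ at $O_j$. Lemma 1 gives $m\le2\delta+4\gamma+16M\varepsilon m$, so $m\le4\delta+8\gamma$.

Thus $p=\sum_jp_j$ satisfies
$$\sup_\Omega|p|\le C(\delta+\gamma),\qquad \sup_{F}|p|+\sup_{\partial\Omega}\big(|p|+|\nabla p|\big)\le C\varepsilon(\delta+\gamma).\tag{3}$$
The gradient bound is the interior estimate on discs of radius $1/2$ centred on $\partial\Omega$; these discs miss every $B_j(1/2)$.

(a) Since $\partial\Omega\subset\overline F$, the maximum principle for $g=w-p$ gives $\gamma\le\sup_F|w|+C\varepsilon(\delta+\gamma)$. For small $\varepsilon$ this yields $\gamma\le2\sup_F|w|+\delta$. Now use the first bound in (3).

(b) Fact (D) for $g=w-p$ gives $\gamma\le C\varepsilon(\delta+\gamma)$. For small $\varepsilon$ this yields $\gamma\le C\varepsilon\delta$. Now use the second bound in (3). ∎

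## 4. Proof of the theorem

Put
$$k_j(x,y)=\mathcal N^{(j)}(\xi_j,\eta_j)+\frac1{2\pi}\log\frac{|x-y|}{\varepsilon},\qquad d_j(x)=\varepsilon\mathcal D^{(j)}(\xi_j),\qquad b_j(y)=\nabla_xR(O_j,y).$$
By (C), $\nabla_yR(x,O_j)=b_j(x)$. So the remainder is
$$r(x,y)=(N_\varepsilon-N)(x,y)-\sum_j\big\{k_j(x,y)+d_j(x)\cdot b_j(y)+d_j(y)\cdot b_j(x)\big\},\tag{4}$$
and $k_j$ and $r$ are symmetric. Removable singularities at $x=y$ are always filled in.

For every $y\in\Omega^*$, the definitions give the following.

- The functions $d_j$ and $k_j(\cdot,y)$ are harmonic outside $\overline{B_j(\varepsilon)}$ and tend to $0$ at infinity. The function $(N_\varepsilon-N)(\cdot,y)$ is harmonic in $\Omega\setminus\bigcup_j\overline{B_j(\varepsilon)}$. If $y$ lies in the region concerned, the poles cancel.
- In $B_j(1/2)$, the components of $x-d_j(x)$ are $\mu$-harmonic. In the same disc, $(\Gamma+k_j)(\cdot,y)$ solves $-\operatorname{div}(\mu\nabla u)=\delta_y$, because it differs from $\mathcal N^{(j)}(\xi_j,\eta_j)$ by a constant.

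**Step 1. The sizes of the terms.** Let $y\in\Omega\setminus B_j(1/2)$. Write
$$d_j=(d_j-x)+x,\qquad k_j=(\Gamma+k_j)-\Gamma .$$
Since $|\nabla_x\Gamma(\cdot,y)|\le C$ in $B_j(3\varepsilon)$, the function $k_j(\cdot,y)$ and the components of $d_j$ have defect at most $C\varepsilon$ at $O_j$. Lemma 1 gives
$$|d_j(x)|+|k_j(x,y)|\le\frac{C\varepsilon^2}{\varepsilon+|x-O_j|}\le C\varepsilon\qquad\big(x\in\Omega,\ y\in\Omega\setminus B_j(1/2)\big).\tag{5}$$

For $z\in B_j(1/2)$, the harmonic function $R(\cdot,z)$ has normal derivative $\partial_n\Gamma(\cdot,z)+|\partial\Omega|^{-1}$ on $\partial\Omega$, and the same integral over $\partial\Omega$ as $\Gamma(\cdot,z)$. Both are bounded by $C$. By (C) and (D),
$$|R(z,x)|=|R(x,z)|\le C\qquad\big(z\in B_j(1/2),\ x\in\Omega\big).\tag{6}$$
The mean value property for the gradient, together with symmetry, gives
$$b_j(x)=\frac{16}{\pi}\int_{\partial B_j(1/4)}R(x,z)\,n(z)\,dS_z .$$
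Hence $b_j$ is harmonic in $\Omega$, continuous on $\overline\Omega$, and $|b_j|\le C$.

**Step 2. Both points far from the inclusions.** Let $y\in F$. In each $B_j(1/4)$, the function $N_\varepsilon(\cdot,y)$ is $\mu$-harmonic, while $N(\cdot,y)=(\Gamma-R)(\cdot,y)$ is harmonic and bounded by $C$, by (6). So by (1), $w=(N_\varepsilon-N)(\cdot,y)$ has defect at most $C\varepsilon$ at every $O_j$.

On $\partial\Omega$, $w$ has zero normal derivative and zero mean. Lemma 2(b) therefore gives $|w|\le C\varepsilon^2$ on $F$. By Step 1, every other term of (4) is also at most $C\varepsilon^2$ in absolute value when $x,y\in F$. Thus
$$|r|\le C\varepsilon^2\qquad\text{on }F\times F.\tag{7}$$

**Step 3. The defect of the remainder.** Fix any $y\in\Omega^*$ and any index $i$. In $B_i(1/2)$, rearrange (4) as $r(\cdot,y)=u+H_1-H_2$, where
$$\begin{aligned}
u(x)&=(N_\varepsilon-\Gamma-k_i)(x,y)+\big(x-d_i(x)\big)\cdot b_i(y),\\
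H_1(x)&=R(x,y)-x\cdot b_i(y),\\
H_2(x)&=\sum_{j\ne i}\big\{k_j(x,y)+d_j(x)\cdot b_j(y)\big\}+\sum_jd_j(y)\cdot b_j(x).
\end{aligned}$$

The function $u$ is $\mu$-harmonic in $B_i(1/2)$, because $N_\varepsilon(\cdot,y)$ and $(\Gamma+k_i)(\cdot,y)$ solve the same equation there.

The function $H_1$ is harmonic, and $\nabla H_1(O_i)=0$. By (6), its second derivatives are bounded by $C$ in $B_i(1/4)$. So its oscillation on $B_i(3\varepsilon)$ is at most $C\varepsilon^2$.

The function $H_2$ is harmonic in $B_i(1/2)$, and $|H_2|\le C\varepsilon$ there by Step 1. For the terms $k_j(x,y)=k_j(y,x)$, estimate (5) applies because $x\notin B_j(1/2)$. By (1), the oscillation of $H_2$ on $B_i(3\varepsilon)$ is at most $C\varepsilon^2$.

So $r(\cdot,y)$ is continuous in each $B_i(1/2)$ and has defect at most $C\varepsilon^2$ at each $O_i$. By (4), it is also harmonic outside the discs $\overline{B_i(\varepsilon)}$ and continuous up to $\partial\Omega$. Lemma 2(a) gives
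$$\sup_{x\in\Omega}|r(x,y)|\le C\varepsilon^2+C\sup_{x\in F}|r(x,y)|\qquad\text{for every }y\in\Omega^*.\tag{8}$$

**Step 4. Two applications of (8).** By (7) and (8), $|r|\le C\varepsilon^2$ on $\Omega^*\times F$. By symmetry, the same bound holds on $F\times\Omega^*$. Inserting this into (8) gives $|r|\le C\varepsilon^2$ on $\Omega^*\times\Omega^*$. ∎

## 5. The order of the remainder is optimal

This example is not needed for the proof. Let $\Omega=\omega^{(1)}$ be the unit disc, with $M=1$, $O_1=0$, $\mu_O=1$ and $\mu_{I_1}\ne1$. Put
$$q=\varepsilon^2\,\frac{\mu_{I_1}-1}{\mu_{I_1}+1}.$$
Take $x=se^{i\theta}$ and $y=t$, with $\varepsilon<s<t<1$. Then $d_1(x)=qx/|x|^2$ and $b_1(y)=-y/(2\pi)$. By separation of variables, the coefficients of $(2\pi)^{-1}\cos\theta$ in $N_\varepsilon$, $N$, $k_1$ and the sum of the two dipole terms are, respectively,
$$\frac{(s-q/s)(t+1/t)}{1+q},\qquad s\Big(t+\frac1t\Big),\qquad-\frac{q}{st},\qquad-q\Big(\frac ts+\frac st\Big).$$
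For fixed $s$ and $t$, the corresponding coefficient of $r$ is therefore $-qst+O(q^2)$. So $O(\varepsilon^2)$ cannot be replaced by $o(\varepsilon^2)$.
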